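\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mlemma}[prop]{Main Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{mcor}[prop]{Main Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{mthm}[prop]{Main Theorem}
\newtheorem{clm}[prop]{Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{quest}[prop]{Question}

\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\otp}{otp}

\title[Baumgartner's axiom and minimal Aronszajn lines]{Baumgartner's axiom yields a minimal Aronszajn line}
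\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E50, 03E17, 06A05}
\keywords{minimal linear order, Baumgartner's axiom, Countryman line, Q-set, Suslin tree}

\begin{document}

\begin{abstract}
We prove in ZFC that if all $\aleph_1$-dense sets of reals are isomorphic, then the Countryman line $C(\rho_0)$ embeds into each of its uncountable suborders, and all its $\aleph_1$-dense $\sigma$-discrete suborders are isomorphic. So Baumgartner's axiom alone makes all five members of Moore's basis minimal. The Open Coloring Axiom has no such effect: after forcing with a coherent Suslin tree $S$ over a model of $\mathrm{PFA}(S)$, the only minimal uncountable linear orders are $\omg$ and $-\omg$.
\end{abstract}
\maketitle

An uncountable linear order is \emph{minimal} if it embeds into each of its uncountable suborders. Apart from $\omg$ and its reverse $-\omg$, such an order is either a set of reals or an Aronszajn line. Our goal is to show that these two cases are linked in ZFC.

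Let us first recall what is known. J. Baumgartner \cite{baum73} proved the consistency of the statement BA that any two $\aleph_1$-dense sets of reals are isomorphic. Under BA, every set of $\aleph_1$ reals is minimal. Later \cite{baum82}, he obtained a minimal Aronszajn line from $\diamondsuit^+$ and asked whether weaker assumptions suffice. J. Moore \cite{mooremin} showed that some assumption is needed, and D. Soukup \cite{soukup} that a Suslin tree is not enough. On the positive side, J. Cummings, T. Eisworth and Moore \cite{cem} built a minimal Countryman line from $\diamondsuit$, and R. Shalev \cite{shalev} from a principle that holds after adding a Cohen real to a model of CH.

The other source of examples is Martin's axiom. S. Todorcevic showed that his Countryman line $C(\rho_0)$ is minimal under $\mathrm{MA}_{\aleph_1}$ \cite[Theorem 2.1.12]{walks}. The Proper Forcing Axiom gives an isomorphism theorem for Countryman lines \cite{as}, and Moore's theorem \cite{moorefive} that $\pm\omg$, $\pm C(\rho_0)$ and any set of $\aleph_1$ reals form a basis for the uncountable linear orders. Which parts of this theory follow from $\mathrm{MA}_{\aleph_1}$ was examined recently in \cite{mt,polymeris}. In this line of work, the embeddings between Aronszajn lines come from applying the axiom to a poset that adds them.

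Our main result is that the classification of the real types already produces such embeddings:
\begin{center}
\emph{BA implies that $C(\rho_0)$ is minimal.}
\end{center}
In fact, BA implies an analogue of itself for the suborders of $C(\rho_0)$. This is perhaps unexpected, since BA speaks only of separable orders and an Aronszajn line has no uncountable separable suborder. The proof passes through an assumption on small sets of reals which also follows from $\mathfrak p>\omg$, so it weakens the hypothesis of Todorcevic's theorem as well.

We also show that BA cannot be traded for the Open Coloring Axiom, even in the presence of the P-ideal dichotomy. Both principles hold after forcing with a coherent Suslin tree $S$ over a model of $\mathrm{PFA}(S)$, and we prove that $\pm\omg$ are the only minimal uncountable linear orders there. In particular, Moore's conclusion does not require CH, a point raised at the end of \cite{soukup}.

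\medskip

In Section \ref{sec:prelim}, we fix our terminology and prove Main Lemma \ref{lm:main}, which splits a line into countably many pieces that stay away from $\aleph_1$ prescribed cuts. In Section \ref{sec:outline}, we state Main Theorem \ref{thm:main} and derive the result on Countryman lines (Corollary \ref{cor:main}). The Main Theorem is proved in Section \ref{sec:proof}, and the consequences of BA that we need in Section \ref{sec:ba}. Section \ref{sec:suslin} treats the Suslin extension. We end with some remarks and open problems.

\section{Preliminaries on lines and small sets of reals}\label{sec:prelim}

\subsection*{Notation}
A linear order is \emph{short} if it contains neither $\omg$ nor $-\omg$. It is \emph{$\aleph_1$-dense} if it is nonempty, has no endpoints, and has exactly $\aleph_1$ points between any two points. In a dense order, an \emph{interval} is a nonempty convex set without endpoints.

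A \emph{cut} of $D$ is a partition $(D^-,D^+)$ of $D$ with $D^-<D^+$, where either side may be empty. A point $x$ of a larger order \emph{fills} the cut if $D^-<x<D^+$. We call a linear order \emph{$\sigma$-discrete} if it is a countable union of sets that have no accumulation points in its own order topology.

\begin{fact}\label{fact:dense}
Every uncountable short linear order has an $\aleph_1$-dense suborder.
\end{fact}

Indeed, pass to a suborder of size $\aleph_1$ and identify two points if there are only countably many points between them. The classes are countable by shortness. Take one point from each class and discard the endpoints.

\subsection*{Special lines}
A tree is \emph{special} if it has a map into $\oo$ which is injective on chains.

\begin{dfn}
A linear order of size at most $\aleph_1$ is \emph{special} if it is isomorphic to a lexicographically ordered antichain of $2^{<\omg}$ whose downward closure is a special tree.
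\end{dfn}

Suborders of special orders are special. So is the lexicographic product $K\times L$ of two special orders, as we see by concatenating sequences.

A \emph{Countryman line} is a linear order $C$ of size $\aleph_1$ such that $C^2$ is a countable union of chains in the coordinatewise order. Countryman lines are Aronszajn lines; in particular, they are short.

\begin{fact}[Todorcevic, {\cite{acta} and \cite[Chapter 2]{walks}}]
$C(\rho_0)$ is a special Countryman line.
\end{fact}

In these sources, $C(\rho_0)$ appears as the lexicographic order on the sequences $\langle\rho_0(\xi,\beta):\xi\le\beta\rangle$ for $\beta<\omg$. These take values in a countable linear order, form an antichain, and generate a special tree. To match our definition, embed the set of values into $2^\oo$ and concatenate.

\subsection*{Small sets of reals}
As usual, $\mathfrak b>\omg$ means that any $\aleph_1$ elements of $\oo^\oo$ are eventually dominated by a single function. Equivalently, they are covered by countably many compact sets. It implies that every countable subset of a set $A$ of $\aleph_1$ reals is $G_\delta$ in $A$ (Rothberger, see \cite{miller}).

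The statement $\cov(\mc M)>\omg$ means that for any $\aleph_1$ dense subsets of $\oo^{<\oo}$, some branch meets them all. By Bartoszy\'nski's theorem \cite[Theorem 2.4.1]{bj}, it holds iff for any $\aleph_1$ elements of $\oo^\oo$ there is a function that agrees with each of them infinitely often.

A \emph{Q-set} is a set of reals all of whose subsets are relatively $F_\sigma$. Our working assumption is
\begin{equation}\tag{$*$}
\mathfrak b>\omg,\quad \cov(\mc M)>\omg,\quad\text{and every subset of $\oo^\oo$ of size $\aleph_1$ is a Q-set.}
\end{equation}
All three clauses are classical consequences of $\mathfrak p>\omg$. Under $(*)$, if $A_0,A_1\subseteq\oo^\oo$ are disjoint and have size at most $\aleph_1$, then $A_1$ is covered by countably many compact sets that miss $A_0$.

\subsection*{The main lemma}
Let $T\subseteq2^{<\omg}$ be downward closed. A \emph{dead end} of $T$ is a sequence $g\in2^{<\omg}\setminus T$ of limit length all of whose proper initial segments are in $T$. Dead ends are the obstacle to extending a partial embedding at a limit level. The next lemma lets us avoid $\aleph_1$ of them at once.

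\begin{lemma}\label{lm:dead}
Assume $(*)$. Let $T\subseteq 2^{<\omg}$ be a downward closed special tree of size at most $\aleph_1$, and let $\mc G$ be a set of at most $\aleph_1$ dead ends of $T$. Then there is $N\subseteq T$ such that every $x\in T$ has finitely many initial segments in $N$, and every $g\in\mc G$ has infinitely many.
\end{lemma}

\begin{proof}
Fix $\ell:T\to\oo$ which is injective on chains, and an injection $r:T\to2^\oo$.

Let $c\subseteq T$ be a nonempty downward closed chain. The \emph{records} $v_0\subset v_1\subset\dots$ of $c$ are defined as follows: $v_0$ minimizes $\ell$ on $c$, and $v_{n+1}$ minimizes $\ell$ on the part of $c$ strictly above $v_n$, as long as this part is nonempty. The numbers $\ell(v_n)$ increase, so no element of $c$ lies above infinitely many records. Hence, if $c$ has a largest element then it is the last record. Otherwise, the records form a cofinal $\oo$-sequence in $c$.

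The \emph{code} of $c$ is the sequence whose $n$th term is
\[
\langle\ell(v_n),\ r(v_0)\uhr n,\dots,r(v_n)\uhr n\rangle .
\]
We identify the countable set of possible terms with $\oo$. For $v\in T$, let $\sigma(v)\in\oo^{<\oo}$ be the code of $\{u:u\subseteq v\}$. If $t$ is a dead end, or an element of $T$ of limit length, let $\tau(t)\in\oo^\oo$ be the code of $\{u:u\subsetneq t\}$. Note that $\sigma(v_n)=\tau(t)\uhr(n+1)$ for the $n$th record $v_n$ of the latter chain. Also, $\tau(t)$ determines all the reals $r(v_n)$, and hence $t$. So the sets
\[
A_0=\{\tau(t):t\in T\text{ has limit length}\}\quad\text{and}\quad A_1=\{\tau(g):g\in\mc G\}
\]
are disjoint.

\begin{clm}\label{clm:branch}
For $x\in T$, the set $P_x=\{\emptyset\}\cup\{\sigma(v):v\subseteq x\}$ is a subtree of $\oo^{<\oo}$ all of whose infinite branches are in $A_0$.
\end{clm}

\begin{proof}
The nonempty initial segments of $\sigma(v)$ are the sequences $\sigma(v_i)$, where $v_i$ is a record of $\{u:u\subseteq v\}$. So $P_x$ is a tree. The last term of $\sigma(v)$ contains $\ell(v)$, so $\sigma$ is injective on the initial segments of $x$.

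Take an infinite branch $z$ of $P_x$, and $w_n\subseteq x$ with $\sigma(w_n)=z\uhr(n+1)$. By injectivity, the records of $\{u:u\subseteq w_n\}$ are exactly $w_0,\dots,w_n$. Hence $t=\bigcup_nw_n$ has limit length, and the $w_n$ are the records of $\{u:u\subsetneq t\}$. Since $t\subseteq x$, we have $t\in T$ and $z=\tau(t)\in A_0$.
\end{proof}

By $(*)$, there are finitely branching trees $S_k\subseteq\oo^{<\oo}$, for $k<\oo$, whose sets of infinite branches cover $A_1$ and miss $A_0$. By Claim \ref{clm:branch} and K\H onig's lemma, each $S_k\cap P_x$ is finite. Let $h_x(k)$ exceed the lengths of its elements. As $\mathfrak b>\omg$, some $h$ eventually dominates every $h_x$. Put
\[
N=\{v\in T:\ \sigma(v)\in S_k\text{ and }|\sigma(v)|\ge h(k)\text{ for some }k<\oo\}.
\]
For $x\in T$, only the finitely many $k$ with $h(k)<h_x(k)$ can put an initial segment of $x$ into $N$, and each of them contributes finitely many. For $g\in\mc G$, the code $\tau(g)$ is a branch of some $S_k$, so almost all records below $g$ are in $N$.
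\end{proof}

\begin{mlemma}\label{lm:main}
Assume $(*)$. Let $D$ be a nonempty special linear order, and $\mc C$ a set of at most $\aleph_1$ cuts of $D$. Then $D=\bigcup_{n<\oo}D_n$ so that, for every $n$ and every $(D^-,D^+)\in\mc C$, either
\begin{enumerate}
\item there is $z\in D^-$ such that $D_n\cap D^-$ has no point above $z$, or
\item there is $z\in D^+$ such that $D_n\cap D^+$ has no point below $z$.
\end{enumerate}
\end{mlemma}

\begin{proof}
View $D$ as an antichain of $2^{<\omg}$ with special downward closure $T$. The extensions of any fixed sequence form a convex subset of $D$. We can discard the cuts where $D^-$ has a maximum or $D^+$ has a minimum, since that point serves as $z$.

Fix one of the remaining cuts, and suppose that $D^-\ne\emptyset$. Consider the sequences $v$ that are extended by all members of some nonempty final segment of $D^-$. They form a chain in $T$, which is countable as $T$ is special. This chain has no largest element: if $v$ belongs to it, then so does $v\cat1$ or $v\cat0$, according to whether or not some member of $D^-$ extends $v\cat1$. So its union $g^-$ has limit length. No member of $D^-$ extends $g^-$, for otherwise all larger members would too by convexity, and $g^-$ would be the largest element of the chain. If $D^+\neq\emptyset$, define $g^+$ symmetrically from the initial segments of $D^+$.

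We claim that $g^-$ or $g^+$ is a dead end. This is clear if one side of the cut is empty. Otherwise, suppose that $g^-\in T$. Then some $y\in D^+$ extends $g^-$, and by convexity so does every member of $D^+$ below $y$. Thus $g^-\subseteq g^+$, and no member of $D^-$ or $D^+$ extends $g^+$.

Choose such a dead end for each cut, and apply Lemma \ref{lm:dead} to get $N$. Let $D_n$ be the set of $x\in D$ with at most $n$ initial segments in $N$. Suppose that $g^-$ was chosen for a given cut. Some proper initial segment $v$ of $g^-$ has more than $n$ initial segments in $N$, so no member of $D_n$ extends $v$. A nonempty final segment of $D^-$ does extend $v$, and this gives (1). If $g^+$ was chosen, we get (2).
\end{proof}

\section{The outline of the argument}\label{sec:outline}

Let us say that $K$ \emph{embeds piecewise} into $L$ if $K$ is a countable union of suborders that embed into $L$. Our main theorem assembles piecewise embeddings into a single isomorphism.

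\begin{mthm}\label{thm:main}
Assume $(*)$. Suppose that
\begin{enumerate}
\item $K$ and $L$ are special, $\aleph_1$-dense and $\sigma$-discrete, and
\item each of $K$ and $L$ embeds piecewise into every interval of the other.
\end{enumerate}
Then $K$ and $L$ are isomorphic.
\end{mthm}

The second ingredient connects $(*)$ to Baumgartner's axiom. We only use the statement
\begin{equation}\tag{E}
\text{every set of $\aleph_1$ reals order embeds into every uncountable set of reals.}
\end{equation}
This follows from BA: any set of $\aleph_1$ reals is contained in an $\aleph_1$-dense one, and any uncountable set of reals has an $\aleph_1$-dense suborder.

\begin{thm}\label{thm:ba}
\textup{(E)} implies $(*)$.
\end{thm}

These theorems are proved in the next two sections. To apply them to Countryman lines, we need two observations that hold in ZFC.

\begin{obs}\label{obs:piece}
If $C$ is a Countryman line and $J\subseteq C$ is uncountable, then the lexicographic product $C\times C$ embeds piecewise into $J$.
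\end{obs}

\begin{proof}
Write $C^2$ as a union of chains $\Gamma_k$ for $k<\oo$, and fix an injection $\varphi:C\times C\to J$. For $k,l<\oo$, consider the set of all $(x,y)$ with $(x,\varphi(x,y))\in\Gamma_k$ and $(y,\varphi(x,y))\in\Gamma_l$. On this set, $\varphi(x,y)<\varphi(x',y')$ implies $x\le x'$ and $y\le y'$. So $\varphi$ is increasing there.
\end{proof}

\begin{obs}\label{obs:discrete}
Every uncountable suborder $X$ of a Countryman line has an $\aleph_1$-dense $\sigma$-discrete suborder.
\end{obs}

\begin{proof}
By Fact \ref{fact:dense}, we may assume that $X$ is $\aleph_1$-dense. Cover $X^2$ by chains $\Gamma_k$ for $k<\oo$. First, every interval $J$ of $X$ contains uncountably many pairwise disjoint intervals. Indeed, for each $x\in X$ there are $y_x<y'_x$ in $J$ such that $(x,y_x)$ and $(x,y_x')$ lie in the same $\Gamma_k$. If $x<x'$ give the same $k$, then $y'_x\le y_{x'}$.

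We define $\emptyset=K_0\subseteq K_1\subseteq\dots$ so that each point of $K_n$ has a neighbourhood in $X$ with no other point of $K_n$. Given $K_n$, consider each maximal convex subset of $X\setminus K_n$ with more than one point. Pick $a<b$ in it, and uncountably many disjoint intervals between $a$ and $b$. Put one point from each of these intervals into $K_{n+1}$.

Let $K=\bigcup_nK_n$. For $y\in K_n$, there are uncountably many points of $K_{n+1}$ on either side of $y$ that are not separated from $y$ by any point of $K_n$. Hence $K$ is $\aleph_1$-dense, and no $K_n$ accumulates in the order topology of $K$.
\end{proof}

\begin{mcor}\label{cor:main}
Assume \textup{BA}, or just $(*)$. Let $C$ be a special Countryman line, such as $C(\rho_0)$. Then
\begin{enumerate}
\item any two $\aleph_1$-dense $\sigma$-discrete suborders of $C$ are isomorphic, and
\item $C$ is minimal.
\end{enumerate}
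\end{mcor}

\begin{proof}
Part (1) follows from the Main Theorem and Observation \ref{obs:piece}.

For (2), let $X\subseteq C$ be uncountable, and take an $\aleph_1$-dense $\sigma$-discrete $K\subseteq X$. The lexicographic product $L=C\times K$ is special and $\aleph_1$-dense. Each $\{x\}\times K$ is open in $L$, so $L$ is $\sigma$-discrete and every interval of $L$ contains a copy of an interval of $K$. By Observation \ref{obs:piece}, the Main Theorem applies to $K$ and $L$. Hence $C$ embeds into $L\cong K\subseteq X$.
\end{proof}

So, under BA, the five members of Moore's basis are all minimal. It also follows that the basis theorem is equivalent to the conjunction of (E) and the statement that every Aronszajn line has an uncountable suborder which embeds \emph{into} $C(\rho_0)$ or its reverse.

\section{The proof of the main theorem}\label{sec:proof}

We build the isomorphism in $\oo$ steps. At each step, the points not yet used fall into matching pairs of intervals, and we work inside all these pairs simultaneously.

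\subsection*{A single pair of intervals}
Let $I$ be an interval of $K$ and $J$ an interval of $L$. An increasing partial map $e$ from $I$ to $J$ is \emph{tidy} for $(I,J)$ if
\begin{enumerate}[(a)]
\item $\dom e$ is closed in $I$ and $\ran e$ is closed in $J$, and
\item a cut of $\dom e$ is filled in $I$ iff its image under $e$ is filled in $J$.
\end{enumerate}

\begin{clm}\label{clm:tidy}
There are tidy maps $e^{I,J}_k$ for $(I,J)$, where $k<\oo$, whose domains cover $I$ and whose ranges cover $J$.
\end{clm}

\begin{proof}
By symmetry, it suffices to cover $I$. By assumption, $I$ is covered by the domains of countably many increasing maps into $J$. As $K$ and $L$ are $\sigma$-discrete, we can split these maps further so that their domains have no accumulation points in $K$ and their ranges have none in $L$. Let $e:D\to J$ be one of the resulting maps, with $D\ne\emptyset$.

Let $\mc C$ consist of the cuts of $D$ that are filled in $I$ or whose images are filled in $J$. There are at most $\aleph_1$ of these, so Main Lemma \ref{lm:main} gives a decomposition $D=\bigcup_nD_n$. We check that each $e\uhr D_n$ is tidy. Condition (a) is clear.

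Suppose that $x\in I$ fills a cut of $D_n$. If $x\in D$, then $e(x)$ fills the image of this cut. Otherwise, $x$ fills some $(D^-,D^+)\in\mc C$. Say that alternative (1) of the Main Lemma holds, with witness $z\in D^-$; the other case is its mirror image. Since $\ran e$ does not accumulate at $e(z)$, there is $y\in J$ above $e(z)$ such that $(e(z),y]$ misses $\ran e$. Then
\[
e[D_n\cap D^-]\le e(z)<y<e[D^+],
\]
so $y$ fills the image cut.

Conversely, suppose that $y\in J$ fills the image of a cut of $D_n$. If $y=e(x)$, then $x$ fills that cut. Otherwise, $y$ fills the image of a member of $\mc C$. We take $z$ as before, and choose a point of $I$ next to $z$ using that $D$ does not accumulate at $z$.
\end{proof}

\subsection*{Putting the pieces together}
For $\sigma\in\oo^{<\oo}$, we define a map $f_\sigma$ which is tidy for $(K,L)$. Let $f_\emptyset=\emptyset$.

Suppose that $f_\sigma$ is given. Since its domain is closed, the points of $K$ that fill a given cut of $\dom f_\sigma$ form an interval $I$, if there are any. In this case, the points of $L$ that fill the image cut form an interval $J$. The intervals $I$ arising in this way partition $K\setminus\dom f_\sigma$, and their partners $J$ partition $L\setminus\ran f_\sigma$. Let
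\[
f_{\sigma\cat k}=f_\sigma\cup\bigcup_{(I,J)}e_k^{I,J},
\]
where the union runs over all these pairs.

This map is increasing. The complements of its domain and range are unions of open sets, so (a) holds. A point outside its domain lies in some $I$ and fills a cut of $\dom e^{I,J}_k$. A point of $J$ that fills the image of this cut also fills the corresponding cut of $\ran f_{\sigma\cat k}$. The same argument works from $L$ to $K$, so (b) holds too.

By Claim \ref{clm:tidy}, the sets
\[
\{\sigma:x\in\dom f_\sigma\}\quad(x\in K)\qquad\text{and}\qquad\{\sigma:y\in\ran f_\sigma\}\quad(y\in L)
\]
are dense in $\oo^{<\oo}$. As $\cov(\mc M)>\omg$, some $c\in\oo^\oo$ has an initial segment in each of them. Then $\bigcup_nf_{c\uhr n}$ is an isomorphism from $K$ onto $L$, and the Main Theorem is proved.

\section{Consequences of Baumgartner's axiom}\label{sec:ba}

We now prove Theorem \ref{thm:ba}, so we assume (E) throughout this section. We identify $\oo^\oo$ with the irrationals in $[0,1]$. Two earlier results point in this direction: BA implies $2^{\aleph_0}=2^{\aleph_1}$ by Abraham, Rubin and Shelah \cite{ars}, and it implies $\mathfrak b>\omg$ by Todorcevic \cite{osc}. Since we only assume (E), we include a proof of the latter.

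\begin{lemma}\label{lm:b}
$\mathfrak b>\omg$.
\end{lemma}

\begin{proof}
A Hausdorff gap yields, in ZFC, an uncountable $H\subseteq[0,1]$ such that every countable $D\subseteq[0,1]$ is $G_\delta$ in $H\cup D$ (a $\lambda'$-set, see \cite{miller}).

Let $A\subseteq\oo^\oo$ have size $\aleph_1$, and let $h:A\to H$ be increasing. Let $D$ be the countable set of all $\sup h[A\cap[0,q)]$ and $\inf h[A\cap(q,1]]$ with $q\in[0,1]$ rational. Then $H\setminus D$ is covered by countably many closed sets $F$ that miss $D$. If a monotone sequence in $A$ converges to a rational, then its image converges to a point of $D$. So the closure of $h^{-1}[F]$ in $[0,1]$ is a compact set of irrationals. As $h^{-1}[D]$ is countable, $A$ is covered by countably many compact subsets of $\oo^\oo$.
\end{proof}

\subsection*{Selecting by monotone maps}
We have no control over where an embedding given by (E) sends a particular point. However, countably many embeddings together will send each point to a useful place.

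\begin{lemma}\label{lm:select}
Let $A,B$ be sets of reals with $|A|=\aleph_1$, and let $R\subseteq A\times B$. Suppose that for every countable $Z\subseteq A$ there are uncountably many $b\in B$ with $Z\times\{b\}\subseteq R$. Then there are increasing maps $h_i:A\to B$, for $i<\oo$, such that every $a\in A$ satisfies $(a,h_i(a))\in R$ for some $i$.
\end{lemma}

\begin{proof}
Fix a well-order of $A$ of type $\omg$. For $a\in A'\subseteq A$, the \emph{index} of $a$ in $A'$ is the order type of its predecessors in $A'$. We show that for every $A'\subseteq A$ there is an increasing $h:A\to B$ such that
\[
\{a\in A':(a,h(a))\notin R\}
\]
splits into countably many pieces, and each point has a smaller index in its piece than in $A'$.

This suffices. Apply the statement to $A$, then to each of the resulting pieces, and so on for $\oo$ rounds. We get countably many maps, and a point missed by all of them would give an infinite descending sequence of ordinals.

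If $A'$ is countable, embed $A$ into $\{b:A'\times\{b\}\subseteq R\}$. Otherwise, let $a_\xi$ be the point of index $\xi$ in $A'$. Choose distinct $b_\xi\in B$ with $(a_\eta,b_\xi)\in R$ for all $\eta\le\xi<\omg$, and let $h$ embed $A$ into $\{b_\xi:\xi<\omg\}$. Since $h$ is injective, there is a club $E\ni0$ such that $h(a_\delta)\notin\{b_\xi:\xi<\delta\}$ for all $\delta\in E$. So $(a_\delta,h(a_\delta))\in R$ for $\delta\in E$.

Split $\omg\setminus E$ into countably many sets, each with at most one point between any two consecutive elements of $E$, and split the remaining $a_\xi$ accordingly. If $\xi\notin E$ and $\delta=\max(E\cap\xi)$, then the new index of $a_\xi$ is at most $\otp(E\cap\delta)\le\delta<\xi$.
\end{proof}

\begin{lemma}
Every $A\subseteq\oo^\oo$ of size $\aleph_1$ is a Q-set.
\end{lemma}

\begin{proof}
Let $Y\subseteq A$; we may assume that $Y$ is uncountable. The space $B=Y^\oo$ is homeomorphic to a set of reals, and we order it accordingly. Let $(a,b)\in R$ iff $a\notin Y$ or $a$ is a term of $b$. Take $h_i$ as in Lemma \ref{lm:select}. Then $Y$ is the union of the sets
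\[
\{a\in A:h_i(a)(k)=a\}\qquad(i,k<\oo).
\]
Taking the closure of such a set in $A$ adds only points where $h_i$ is discontinuous, and a monotone map has countably many of those. So $Y$ is a relative $F_\sigma$ set minus a countable set. By Lemma \ref{lm:b}, countable sets are $G_\delta$ in $A$. Hence $Y$ is $F_\sigma$ in $A$.
\end{proof}

\begin{lemma}
$\cov(\mc M)>\omg$.
\end{lemma}

\begin{proof}
Given $A\subseteq\oo^\oo$ of size $\aleph_1$, we look for a function that agrees infinitely often with each member of $A$. By Lemma \ref{lm:b}, after finite changes and enlarging $A$ if needed, we may assume that $A$ is a subset of size $\aleph_1$ of $P=\prod_jH(j)$, where $2\le H(j)<\oo$.

Split $\oo$ into consecutive finite intervals $I_n$ with
\[
|I_n|=\Big(\prod_{j<\min I_n}H(j)\Big)^2 .
\]
Fix pairwise disjoint infinite sets $W_k\subseteq\oo$ whose union is coinfinite. For $a\in A$ and $b\in P$, let $(a,b)\in R$ iff, for some $k$, we have $a\uhr I_n=b\uhr I_n$ for all $n\in W_k$.

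The lexicographic order on $P$ embeds into the reals. We apply Lemma \ref{lm:select} with this order on $A$ and with the \emph{reverse} order on $B=P$. We get lexicographically decreasing maps $h_i:A\to P$ such that $A$ is covered by the sets
\[
A_{i,k}=\{a\in A:a\uhr I_n=h_i(a)\uhr I_n\text{ for all }n\in W_k\}.
\]

For $a\in A_{i,k}$ and $n\in W_k$, the restrictions of $a$ and $h_i(a)$ to $\min I_n$ determine $a\uhr I_n$. Indeed, suppose that $a'\in A_{i,k}$ gives the same two restrictions but differs from $a$ on $I_n$. Then $h_i(a),h_i(a')$ first differ at the same place and in the same way as $a,a'$, which is impossible as $h_i$ is decreasing.

So $\{a\uhr I_n:a\in A_{i,k}\}$ has at most $|I_n|$ elements, and a single function on $I_n$ agrees somewhere with each of them. Split $W_k$ into infinite sets $W_{i,k}$, and use this function on $I_n$ whenever $n\in W_{i,k}$. Any common extension of these functions is as desired.
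\end{proof}

This completes the proof of Theorem \ref{thm:ba}.

\section{Forcing with a coherent Suslin tree}\label{sec:suslin}

Fix a \emph{coherent} Suslin tree $S\subseteq\oo^{<\omg}$. That is, $S$ is downward closed, $s\cat k\in S$ for all $s\in S$ and $k<\oo$, and any two elements of $S$ differ at only finitely many places of their common domain.

Let $\mathrm{MA}(S)$ be Martin's axiom for $\aleph_1$ dense sets, restricted to posets that are ccc after forcing with $S$. It can be forced by a finite support iteration that keeps $S$ Suslin. It also follows from $\mathrm{PFA}(S)$, the forcing axiom for proper posets that keep $S$ Suslin. Over a model of $\mathrm{PFA}(S)$, the tree $S$ forces the Open Coloring Axiom and the P-ideal dichotomy; see \cite{farah,lt,coherent}.

\begin{thm}\label{thm:suslin}
Assume $\mathrm{MA}(S)$. Then $S$ forces that $\omg$ and $-\omg$ are the only minimal uncountable linear orders.
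\end{thm}

As in Moore's proof \cite{mooremin}, we use that an embedding is pinned down at a limit level by its past. The generic branch plays the role of weak diamond, as it does in \cite{lt}.

\begin{proof}
A minimal order other than $\pm\omg$ is short and has size $\aleph_1$. So let $\lhd$ be an $S$-name for a short linear order on $\omg$. For $\delta\le x<\omg$, write $\cut_\delta(x)=\{z<\delta:z\lhd x\}$.

By Fact \ref{fact:dense} and the ccc, there is a club $E\subseteq\omg$ with the following properties, where $\delta^+$ denotes the next element of $E$ after $\delta$. For every $\delta\in E$,
\begin{enumerate}[(i)]
\item each $s\in S_\delta$ decides the restriction of $\lhd$ to $\delta$, and
\item it is forced that $\{\cut_{\min E}(x):\delta\le x<\delta^+\}$ is infinite.
\end{enumerate}
For (ii), take names for infinitely many disjoint uncountable $\lhd$-intervals $(a,b)$. Put $\min E$ above all their endpoints, and make sure that each of them meets each $[\delta,\delta^+)$.

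\subsection*{The poset}
For $\delta\in E$, let $U_\delta$ be the set of pairs $(s,u)$ such that $s\in S_{\delta^++1}$, $u\subseteq\delta$, and $s$ forces that $u=\cut_\delta(x)$ for some $x\ge\delta$. Note that $|U_\delta|\le\aleph_1$. For $(s,u)\in U_\delta$ and $(s',u')\in U_{\delta'}$, let $(s,u)\le(s',u')$ iff $s\subseteq s'$ and $u=u'\cap\delta$. This makes $U=\bigcup_{\delta\in E}U_\delta$ a tree.

Let $\mc P$ consist of the pairs $(F,N)$ of finite subsets of $U$ such that no element of $N$ is below or equal to an element of $F$. Conditions are extended by enlarging both sets.

\begin{clm}
$\mc P$ is ccc in the extension $V[b]$ by a generic branch $b$ of $S$.
\end{clm}

\begin{proof}
First, $U$ has no uncountable chain in $V[b]$. The first coordinates of such a chain would give a cofinal branch $b'$ of $S$. This branch is generic as $S$ is Suslin, and $V[b']=V[b]$ by coherence. Interpret $\lhd$ using $b'$. The union $u$ of the second coordinates is an initial segment of this short order. So, for all large enough $\delta$, the set $u\cap\delta$ is cofinal in $u$ and $\delta\setminus u$ is coinitial in $\omg\setminus u$. But then no $x\ge\delta$ has $\cut_\delta(x)=u\cap\delta$, a contradiction.

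We now use the lemma of Baumgartner, Malitz and Reinhardt \cite{bmr}: in a tree without uncountable chains, among uncountably many pairwise disjoint finite sets there are two such that no element of one is comparable with an element of the other.

Given uncountably many conditions, we may assume that the sets $F\cup N$ form a $\Delta$-system and that the conditions agree on the root. Apply the lemma to the parts outside the root. The union of the two resulting conditions is a condition.
\end{proof}

We want a filter in $\mc P$ whose union $(F^*,N^*)$ satisfies the following $\aleph_1$ requirements.
\begin{enumerate}[(a)]
\item If $\delta\in E$ and $s\in S_{\delta^+}$ forces that $u=\cut_\delta(x)$ for some $x\ge\delta$, then $(s\cat k,u)\in N^*$ for some $k<\oo$.
\item If $t\in S$ and $\delta\in E$ is above the height of $t$, then there are $(s,u)\in F^*\cap U_\delta$ and $x\in[\delta,\delta^+)$ such that $t\subseteq s$ and $s$ forces $u=\cut_\delta(x)$.
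\end{enumerate}
Each of these can be met by extending an arbitrary condition $(F,N)$. For (a), choose $k$ so that $s\cat k$ is not an initial segment of any first coordinate in $F$. For (b), take any $s\in S_{\delta^++1}$ above $t$. By (i) and (ii), $s$ decides $\cut_\delta(x)$ for all $x\in[\delta,\delta^+)$, and these sets have infinitely many different traces on $\min E$. Each element of $N$ rules out at most one trace. So $\mathrm{MA}(S)$ provides the filter.

\subsection*{The suborder}
In $V[b]$, let $X$ be the set of all $x<\omg$ such that
\[
(b\uhr(\delta^++1),\cut_\delta(x))\notin N^*\quad\text{for every $\delta\in E$ with $\delta\le x$.}
\]
If $s$ and $x$ are as in (b), then $s$ forces $x\in X$. Hence $X$ is forced to be uncountable.

Suppose that some $t\in S$ forces $\dot f$ to embed $(\omg,\lhd)$ into $(X,\lhd)$. Take a countable $M\prec H(\theta)$, for a large regular $\theta$, that contains all these objects. Let $\delta=M\cap\omg\in E$, and pick $s\in S_{\delta^+}$ above $t$. Since $S$ is ccc, $s$ decides $\dot f\uhr\delta$, and it forces that $\dot f(x)<\delta$ iff $x<\delta$.

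We claim that $s$ forces
\[
\cut_\delta(\dot f(\delta))=\{z<\delta:z\lhd\dot f(x)\text{ for some }x\in\cut_\delta(\delta)\}.
\]
The inclusion from right to left is clear. Conversely, let $z<\delta$ and $z\lhd f(\delta)$. The set $\{x:z\lhd f(x)\}$ belongs to $M[b]$, so by shortness it has a countable coinitial subset contained in $\delta$. As it also contains the point $\delta$, it contains some $x<\delta$ with $x\lhd\delta$.

The right-hand side is decided by $s$, say as $u$. By (a), we have $(s\cat k,u)\in N^*$ for some $k$. Then $s\cat k$ forces $\dot f(\delta)\notin X$, a contradiction.
\end{proof}

\section{Closing remarks}

The Q-set clause cannot be removed from $(*)$. Indeed, $\mathrm{MA}(S)$ applies to all $\sigma$-centered posets, and $S$ is ccc and adds no reals. So $\mathfrak b>\omg$ and $\cov(\mc M)>\omg$ hold in the model of Theorem \ref{thm:suslin}. The Cohen real, on the other hand, was used only in the last step of the proof of the Main Theorem.

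\begin{quest}
If every set of $\aleph_1$ reals is a Q-set, must $C(\rho_0)$ be minimal?
\end{quest}

Under $\mathrm{MA}_{\aleph_1}$, every Countryman line is minimal. Our argument falls short of this, because Lemma \ref{lm:dead} needs a special tree.

\begin{quest}
Does \textup{BA} imply that every Countryman line is minimal?
\end{quest}

Finally, Lemma \ref{lm:select} uses embeddings into sets of reals designed for the purpose, and a single minimal set of reals does not seem to provide these. We could not decide whether it is enough. A positive answer to the following would mean that whenever there is a minimal uncountable linear order other than $\pm\omg$, there is an Aronszajn one.

\begin{quest}
Does the existence of a minimal uncountable set of reals imply the existence of a minimal Aronszajn line?
\end{quest}

\end{document}
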